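\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ft}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Dd}{\mathrm{D}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}

\title{Nuclear Fourier transforms: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haroske, Skrzypczak and Triebel determined when the Fourier transform is a
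nuclear mapping from $A^{s_1}_{p,q_1}(\rn)$ into $A^{s_2}_{p,q_2}(\rn)$, where
$A\in\{B,F\}$ and $1<p,q_1,q_2<\infty$. We give a short proof of their theorem
which needs no wavelets, no weighted spaces and no results on nuclear
embeddings. It extends to $1\le p,q_1,q_2\le\infty$ (with $p<\infty$ if $A=F$),
including the borderline cases left undecided in their paper.
\end{abstract}

\section{Introduction}\label{S1}

The Fourier transform
\begin{equation}\label{FT}
(\Ft f)(\xi)=\wh f(\xi)=(2\pi)^{-n/2}\int_{\rn}e^{-ix\xi}f(x)\di x,
\qquad \xi\in\rn,
\end{equation}
is an isomorphism of the Schwartz space $\Sc(\rn)$ and, by transposition, of
$\Sc'(\rn)$. On Lebesgue spaces it obeys the Hausdorff--Young inequality,
\begin{equation}\label{HY}
\Ft,\ \Ft^{-1}:\quad L_r(\rn)\hra L_{r'}(\rn),\qquad 1\le r\le2,\quad
\frac1r+\frac1{r'}=1 .
\end{equation}
Triebel \cite{T22} studied continuity and compactness of
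\begin{equation}\label{map}
\Ft:\quad A^{s_1}_{p,q_1}(\rn)\hra A^{s_2}_{p,q_2}(\rn),\qquad A\in\{B,F\},
\end{equation}
in the scales of Besov and Triebel--Lizorkin spaces; see also \cite{HST2}.
Nuclearity was characterised by Haroske, Skrzypczak and Triebel
\cite[Theorem~3.4]{HST}. Put
\begin{equation}\label{nu}
\nu_p=\min\Big(n,\frac{2n}{p}\Big),\qquad 1\le p\le\infty .
\end{equation}
Their theorem says that, for $1<p,q_1,q_2<\infty$, the mapping \eqref{map} is
nuclear exactly when $s_1>\nu_p$ and $s_2<-\nu_{p'}$.

In \cite{HST} sufficiency comes from an expansion in Daubechies wavelets.
Necessity is reduced, by two different factorisations, to the characterisation
of nuclear embeddings between weighted spaces in \cite{HS}. This reduction uses
the continuity theorem of \cite{T22} and isomorphism theorems for weighted
spaces. The result of \cite{HS} rests in turn on weighted wavelet decompositions
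and on Tong's theorem about diagonal operators \cite{Tong}. We know of no other
proof.

The aim of this note is to show that none of these tools is needed. For
sufficiency we read \eqref{FT}, after one lift, as an absolutely convergent
integral of operators of rank one. For necessity we apply a nuclear
representation to the modulations of a single function and integrate over an
annulus. Apart from \eqref{HY} and the definitions we use three textbook
properties of the spaces: lifting, Sobolev embedding and duality.

These properties are stated in Section~\ref{S2}. Section~\ref{S3} begins with
the basic facts on nuclear mappings and continues with the proof of the above
characterisation, Theorem~\ref{T}. It ends with the limiting cases, where one of
$p,q_1,q_2$ equals $1$ or $\infty$.

\section{Definitions and ingredients}\label{S2}

\subsection{Definitions and basic estimates}\label{S2.1}

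All function spaces are complex and live on $\rn$, which we omit from now on.
We write $\|\cdot\|_p$ for the norm in $L_p$, $f^\vee=\Ft^{-1}f$, and $(f,g)$
for the bilinear pairing of $\Sc'$ and $\Sc$. Thus $(\Ft f,g)=(f,\Ft g)$. The
letter $c$ denotes positive constants which may change from line to line.

Fix $\vp_0\in\Sc$ with $\vp_0(\xi)=1$ for $|\xi|\le1$ and $\vp_0(\xi)=0$ for
$|\xi|\ge3/2$. Put $\vp_j(\xi)=\vp_0(2^{-j}\xi)-\vp_0(2^{1-j}\xi)$ for $j\ge1$,
and
\[
P_jf=(\vp_j\wh f\,)^\vee=K_j*f,\qquad K_j=(2\pi)^{-n/2}\vp_j^\vee,\qquad
f\in\Sc',\quad j\ge0 .
\]
By dilation,
\begin{equation}\label{K}
\|\Dd^\alpha K_j\|_1\le c_\alpha2^{j|\alpha|},\qquad\text{and in particular}
\qquad\|P_jf\|_p\le c\,\|f\|_p .
\end{equation}

\begin{definition}
Let $s\in\real$ and $1\le p,q\le\infty$, with $p<\infty$ for the $F$-spaces.
The spaces $B^s_{p,q}$ and $F^s_{p,q}$ consist of those $f\in\Sc'$ for which,
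respectively,
\[
\|f\,|B^s_{p,q}\|=\big\|\big(2^{js}\|P_jf\|_p\big)_{j\ge0}\,|\ell_q\big\|,
\qquad
\|f\,|F^s_{p,q}\|=\Big\|\,\big\|\big(2^{js}P_jf(\cdot)\big)_{j\ge0}\,|\ell_q
\big\|\,\Big\|_p
\]
is finite. Either of them is denoted by $A^s_{p,q}$.
\end{definition}

These are Banach spaces with $\Sc\hra A^s_{p,q}\hra\Sc'$, and $\Sc$ is dense if
$p,q<\infty$, \cite[2.3.3]{T83}. The definition and the triangle inequality give
\begin{equation}\label{sand}
\sup_{j\ge0}2^{js}\|P_jf\|_p\le\|f\,|A^s_{p,q}\|\le
\sum_{j=0}^\infty2^{js}\|P_jf\|_p .
\end{equation}
Hence $L_p\hra A^s_{p,q}$ for $s<0$, by \eqref{K}. Moreover, for $g\in\Sc$ and
$R\ge1$,
\begin{equation}\label{band}
\|g\,|A^s_{p,q}\|\le c\,R^s\|g\|_p\qquad\text{if}\quad
\supp\wh g\subset\{\xi:\ R/2\le|\xi|\le3R\},
\end{equation}
because then $P_jg=0$ unless $R/3\le2^j\le6R$.

\subsection{Lifts, embeddings and duality}\label{S2.2}

Let $w_\gamma(\xi)=(1+|\xi|^2)^{\gamma/2}$ and
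$I_\gamma f=(w_\gamma\wh f\,)^\vee$, $\gamma\in\real$. The lift $I_\gamma$ maps
$A^s_{p,q}$ isomorphically onto $A^{s-\gamma}_{p,q}$, \cite[2.3.8]{T83}. If
$0<\ve<1$ and $s-n/p>\ve$, then $A^s_{p,q}$ is continuously embedded in the
space $C^\ve$ of bounded functions which are uniformly H\"older continuous of
order $\ve$, \cite[2.5.7, 2.7.1]{T83}. Together these facts give
\begin{equation}\label{lift}
I_\gamma:\quad A^s_{p,q}\hra C^\ve,\qquad 0<\ve<1,\quad\gamma<s-\frac np-\ve .
\end{equation}
With respect to the pairing of $\Sc$ and $\Sc'$ one has, \cite[2.11.2]{T83},
\begin{equation}\label{dual}
(A^s_{p,q})'=A^{-s}_{p',q'},\qquad 1<p,q<\infty .
\end{equation}

\section{Nuclear mappings}\label{S3}

\subsection{Preliminaries}\label{S3.1}

Let $X$ and $Y$ be Banach spaces. Following Grothendieck \cite{Gro}, one calls
$T:X\hra Y$ nuclear if there are $a_k\in X'$ and $b_k\in Y$ with
\begin{equation}\label{nuc}
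Tf=\sum_{k=1}^\infty a_k(f)\,b_k,\qquad
\sum_{k=1}^\infty\|a_k\,|X'\|\,\|b_k\,|Y\|<\infty .
\end{equation}
Normed by the infimum of the last sum, these mappings form a Banach space
$\Nc(X,Y)$, whose norm dominates the operator norm, \cite[6.3]{Pie}. It is
immediate from \eqref{nuc} that $T$ is compact, that its dual is nuclear, and
that nuclearity is preserved under composition with continuous mappings.

The sum in \eqref{nuc} may be replaced by an integral. If $z\mapsto a_z\in X'$
and $z\mapsto b_z\in Y$ are continuous on $\rn$, then
\begin{equation}\label{boch}
f\mapsto\int_{\rn}a_z(f)\,b_z\di z\quad\text{is nuclear if}\quad
\int_{\rn}\|a_z\,|X'\|\,\|b_z\,|Y\|\di z<\infty .
\end{equation}
Indeed, $z\mapsto a_z(\cdot)\,b_z$ is then a continuous $\Nc(X,Y)$-valued
function with integrable norm, so it has a Bochner integral in $\Nc(X,Y)$.

\subsection{Main assertion}\label{S3.2}

Recall that $\nu_p$ equals $n$ for $p\le2$ and $2n/p$ for $p\ge2$.

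\begin{theorem}[Haroske, Skrzypczak, Triebel]\label{T}
For $1<p,q_1,q_2<\infty$ and $s_1,s_2\in\real$, the mapping
\begin{equation}\label{main}
\Ft:\quad A^{s_1}_{p,q_1}\hra A^{s_2}_{p,q_2}
\end{equation}
is nuclear if, and only if,
\begin{equation}\label{cond}
s_1>\nu_p\qquad\text{and}\qquad s_2<-\nu_{p'} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} By \eqref{dual} and $(\Ft f,g)=(f,\Ft g)$, the mapping
\eqref{main} and
\[
\Ft:\quad A^{-s_2}_{p',q_2'}\hra A^{-s_1}_{p',q_1'}
\]
are dual to each other. So if one is nuclear, then so is the other. The
substitution $(p,s_1,s_2)\mapsto(p',-s_2,-s_1)$ interchanges the two
inequalities in \eqref{cond}. It is therefore enough to prove sufficiency for
$p\ge2$, and necessity of the first inequality for all $p$. Both are contained
in the following assertions, in which we admit $1\le q_1,q_2\le\infty$ at no
extra cost.
\begin{itemize}
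\item[(a)] If $1\le p\le\infty$, $s_1>2n/p$ and $s_2<-n$, then \eqref{main} is
nuclear.
\item[(b)] If $1\le p<\infty$ and \eqref{main} is nuclear, then $s_1>\nu_p$.
\end{itemize}
We abbreviate $X=A^{s_1}_{p,q_1}$ and $Y=A^{s_2}_{p,q_2}$.

\medskip
\emph{Step 2.} We prove (a). Choose $\gamma$ and $0<\ve<1$ with
$n/p<\gamma<s_1-n/p-\ve$, and put
\[
a_z(f)=(I_\gamma f)(z),\qquad b_z(\xi)=w_{-\gamma}(\xi)\,e^{-iz\xi},
\qquad z\in\rn .
\]
By \eqref{lift}, $z\mapsto a_z\in X'$ is bounded and continuous. Since
$\gamma>n/p$, the function $w_{-\gamma}$ belongs to $L_p$ and vanishes at
infinity. So $z\mapsto b_z\in L_p\hra Y$ is continuous. For $f\in X$ we have
$\Ft f=w_{-\gamma}\Ft(I_\gamma f)$ with the bounded function $I_\gamma f$, which
means that
\begin{equation}\label{rep}
(\Ft f,g)=\big(I_\gamma f,\Ft(w_{-\gamma}g)\big)
=(2\pi)^{-n/2}\int_{\rn}a_z(f)\,(b_z,g)\di z,\qquad g\in\Sc .
\end{equation}
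In view of \eqref{boch} it remains to show that $\|b_z\,|Y\|$ is integrable.

In
\[
P_jb_z(x)=\int_{\rn}K_j(x-\xi)\,w_{-\gamma}(\xi)\,e^{-iz\xi}\di\xi
\]
we integrate by parts, using
$(1-4^{-j}\Delta_\xi)^ne^{-iz\xi}=(1+4^{-j}|z|^2)^ne^{-iz\xi}$. Leibniz' rule
and $|\Dd^\beta w_{-\gamma}|\le c_\beta\,w_{-\gamma}$ give
\[
(1+4^{-j}|z|^2)^n\,|P_jb_z|\le
c\sum_{|\alpha|\le2n}2^{-j|\alpha|}\,|\Dd^\alpha K_j|*w_{-\gamma} .
\]
By \eqref{K} the right-hand side is bounded in $L_p$, uniformly in $j$. Hence
\eqref{sand} and $s_2<-n$ yield
\[
\int_{\rn}\|b_z\,|Y\|\di z\le
c\sum_{j=0}^\infty2^{js_2}\int_{\rn}\frac{\mathrm{d}z}{(1+4^{-j}|z|^2)^n}
\le c\sum_{j=0}^\infty2^{j(s_2+n)}<\infty .
\]

\medskip
\emph{Step 3.} We prove (b). Let $T=\Ft$ be represented by \eqref{nuc} and put
$u_k=P_0b_k$. Then $\|u_k\|_p\le\|b_k\,|Y\|$ by \eqref{sand}. As $K_0\ne0$,
there is a compactly supported $\eta\in\Sc$ with $(P_0\eta)(0)=1$. Let
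\begin{equation}\label{fy}
f_y(x)=e^{ixy}\eta^\vee(x),\qquad\text{so that}\qquad
\Ft f_y=\eta(\cdot-y),\qquad y\in\rn .
\end{equation}
The functional $b\mapsto(P_0b)(y)$ is continuous on $Y$. Applied to $\Ft f_y$
it gives
\begin{equation}\label{one}
1=(P_0\Ft f_y)(y)=\sum_{k=1}^\infty a_k(f_y)\,u_k(y),\qquad y\in\rn .
\end{equation}
We integrate over the annulus $E_R=\{y: R\le|y|\le2R\}$, whose characteristic
function is denoted by $\chi_R$. The map $y\mapsto f_y\in X$ is continuous, and
hence bounded on $E_R$. So the series converges in $L_p(E_R)$ and may be
integrated term by term. This gives
\begin{equation}\label{vol}
|E_R|=\sum_{k=1}^\infty a_k(g_k),\qquad
g_k=\int_{E_R}u_k(y)\,f_y\di y=(2\pi)^{n/2}\,\eta^\vee\cdot(\chi_Ru_k)^\vee .
\end{equation}

For large $R$, independently of $k$, the smooth function
$\wh{g_k}=\eta*(\chi_Ru_k)$ is supported in $\{R/2\le|\xi|\le3R\}$. Let
$r=\min(p,p')$, so that $r\le2$ and $r\le p\le r'$. We use \eqref{band},
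H\"older's inequality with $\eta^\vee\in\Sc$, then \eqref{HY}, and finally
H\"older's inequality on $E_R$:
\begin{equation}\label{gk}
\begin{aligned}
\|g_k\,|X\|&\le c\,R^{s_1}\|g_k\|_p\le c\,R^{s_1}\|(\chi_Ru_k)^\vee\|_{r'}\\
&\le c\,R^{s_1}\|\chi_Ru_k\|_r
\le c\,R^{s_1+\frac nr-\frac np}\,\|\chi_Ru_k\|_p .
\end{aligned}
\end{equation}
The constants depend neither on $k$ nor on $R$. Now $|E_R|=c\,R^n$ and
$n-\frac nr+\frac np=\frac n{r'}+\frac np=\nu_p$. Thus \eqref{vol} and
\eqref{gk} imply
\begin{equation}\label{key}
R^{\,\nu_p-s_1}\le c\sum_{k=1}^\infty\|a_k\,|X'\|\,\|\chi_Ru_k\|_p .
\end{equation}
Since $p<\infty$, each term on the right tends to $0$ as $R\to\infty$. The terms
are dominated by the summable sequence $\|a_k\,|X'\|\,\|b_k\,|Y\|$, so the sum
tends to $0$ as well. Therefore $s_1>\nu_p$.
\end{proof}

\begin{remark}\label{R-credit}
The duality reduction in Step~1 is taken from \cite{HST}, and \eqref{boch} is a
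standard device. The functions \eqref{fy} were used to disprove compactness in
\cite[proof of Theorem~3.1, Step~4]{HST2}, which follows \cite{T22}. Step~3 is
an instance of trace duality, which goes back to \cite{Gro}. The identity
\eqref{vol} computes a trace, much as one sums the diagonal of a matrix in the
setting of \cite{Tong}. The passage to the limit in \eqref{key} is the familiar
observation that the trace against a nuclear mapping tends to zero along a
bounded, strongly null sequence of operators. It excludes the borderline
$s_1=\nu_p$ without any reference to $q_1$ and $q_2$.
\end{remark}

\subsection{Limiting cases}\label{S3.3}

Assertions (a) and (b) already hold for all $q_1,q_2$. To reach the remaining
parameters we mainly need a substitute for \eqref{dual}. Let
$\mathring B^s_{p,1}$ be the closure of $\Sc$ in $B^s_{p,1}$, which is the whole
space if $p<\infty$. By \cite[2.11.2, Theorem and Remark~2]{T83},
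\begin{equation}\label{dual2}
(\mathring B^s_{p,1})'=B^{-s}_{p',\infty},\qquad 1\le p\le\infty .
\end{equation}

\begin{corollary}\label{C}
Theorem~\ref{T} holds for all $1\le p,q_1,q_2\le\infty$, with $p<\infty$ if
$A=F$.
\end{corollary}

\begin{proof}
\emph{Step 1.} Call the triple $(p,s_1,s_2)$ nuclear if
$\Ft:\mathring B^{s_1}_{p,1}\hra B^{s_2}_{p,\infty}$ is nuclear. By
\eqref{dual2} and the density of $\Sc$, this holds if, and only if, there are
distributions $a_k,b_k$ with
\[
\sum_{k=1}^\infty\|a_k\,|B^{-s_1}_{p',\infty}\|\,\|b_k\,|B^{s_2}_{p,\infty}\|
<\infty,\qquad
(\Ft f,g)=\sum_{k=1}^\infty(a_k,f)\,(b_k,g)\quad\text{for }f,g\in\Sc .
\]
As $(\Ft f,g)$ is symmetric in $f$ and $g$, the triple $(p,s_1,s_2)$ is nuclear
if, and only if, $(p',-s_2,-s_1)$ is.

\medskip
\emph{Step 2.} Assume \eqref{cond}. For $p\ge2$ the claim is (a). For $p<2$
choose $t_1<s_1$ and $t_2>s_2$ which still satisfy \eqref{cond}. Then
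$(p',-t_2,-t_1)$ is nuclear by (a), and hence so is $(p,t_1,t_2)$. By
\eqref{sand} we have $A^{s_1}_{p,q_1}\hra B^{t_1}_{p,1}=\mathring B^{t_1}_{p,1}$
and $B^{t_2}_{p,\infty}\hra A^{s_2}_{p,q_2}$. So \eqref{main} is nuclear.

\medskip
\emph{Step 3.} If \eqref{main} is nuclear, then so is the triple $(p,s_1,s_2)$,
by \eqref{sand}. In view of Step~1 it suffices to show that every nuclear triple
satisfies $s_1>\nu_p$. For $p<\infty$ this is (b) with $A=B$, $q_1=1$ and
$q_2=\infty$. Let $p=\infty$ and suppose that $s_1\le\nu_\infty=0$. By
\eqref{band} the functions \eqref{fy} stay bounded in
$\mathring B^{s_1}_{\infty,1}$ as $|y|\to\infty$, while $\Ft f_y\to0$ in
$\Sc'$. Since nuclear mappings are compact, $\Ft f_y\to0$ in
$B^{s_2}_{\infty,\infty}$. This contradicts
$\|\Ft f_y\,|B^{s_2}_{\infty,\infty}\|\ge|(P_0\Ft f_y)(y)|=1$.
\end{proof}

\begin{remark}
Most of Corollary~\ref{C} was obtained in \cite[Section~3.3]{HST} by additional
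arguments. For the $B$-spaces, \cite[Corollary~3.9]{HST} leaves two borderline
cases undecided:
\[
2<p<\infty,\quad q_1=1,\quad s_1=\frac{2n}{p},\qquad\text{and}\qquad
1<p<2,\quad q_2=\infty,\quad s_2=-\frac{2n}{p'} .
\]
By Corollary~\ref{C}, $\Ft$ is not nuclear in either of them. The corollary also
removes the restrictions $q_1,q_2<\infty$ for $p=1$ and $q_1,q_2>1$ for
$p=\infty$ made in \cite{HST}.
\end{remark}

\end{document}
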